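\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\del}{\partial}
\newcommand{\f}{\bm{f}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\dHH}{\mathbf{HH}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
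\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\V}{V}

\title[Skew complete intersections via twisting]{Cohomology operators over skew complete intersections via twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Ferraro, Moore and Pollitz: the derived braided Hochschild cohomology of a skew complete intersection $R$ is a skew polynomial ring over $R$, and $\Ext_R(M,N)$ is a noetherian module over it for all finitely generated color modules $M$ and $N$. One rescaling of the products removes the braiding, and both assertions are then read off from the shift maps of an explicit complex. The same complex gives symmetry of complexity and the Generalized Auslander--Reiten Conjecture for color modules, without assuming that the parameters of $R$ are roots of unity.
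\end{abstract}

\maketitle

\section*{Introduction}

Much of the homological algebra of commutative complete intersections rests on the cohomology operators of Gulliksen \cite{Gul} and Eisenbud \cite{Eis}. Ext modules are finitely generated over these operators, and this leads to the support varieties of Avramov and Buchweitz \cite{AB}. For quantum complete intersections, Bergh and Oppermann \cite{BO} showed that classical Hochschild cohomology has the corresponding finiteness property only when the parameters are roots of unity.

Ferraro, Moore and Pollitz \cite{FMP} found operators that work for all parameters. Let $Q=\kk_{\mathfrak q}[x_1,\ldots,x_n]$ be a skew polynomial ring over a field, and let $R=Q/(f_1,\ldots,f_c)$ be a skew complete intersection, so that the $f_i$ are normal and form a regular sequence. Their main theorem identifies the derived braided Hochschild cohomology with a skew polynomial ring on variables of degree two,
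\[
\dHH(R|Q)\cong R[\chi_1,\ldots,\chi_c],
\]
and states that $\Ext_R(M,N)$ is noetherian over this ring for all finite color DG $R$-modules $M$ and $N$; see \cite[Theorem 3.3, Corollary 3.4 and Theorem 6.4]{FMP}. We reprove it, in the same generality, as Theorems \ref{t:HH} and \ref{t:fg}.

The proof has two steps. First, multiplying every product by a suitable bicharacter makes $Q$ commutative. It also turns braided Hochschild cohomology, together with its action on Ext, into the unbraided kind. Second, the diagonal has a resolution on which the $\chi_i$ act as commuting chain maps, by shifting a basis. The ring structure and the action on Ext are both given by composition, so they can be read off from these maps, and the resolution needs neither a product nor a coproduct. These two steps replace Sections 2--5 and Appendix A of \cite{FMP}. In particular, we do not use skew divided powers and their duality, the color Lie algebra of derivations and its enveloping algebra, or the comparison of cup and composition products. Nor do we quote the commutative case. The inputs are the basic properties of semifree resolutions and Hilbert's basis and syzygy theorems.

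Both steps have precedents. The rescaling is due to Scheunert \cite{Sch}; see Covolo and Michel \cite{CM} for its monoidal form and Zhang \cite{Zhang} for twists of graded algebras. Xia \cite{Xia} recently used Zhang twists and a theorem from \cite{AB} to prove the Auslander--Reiten Conjecture for all finite-dimensional modules over quantum complete intersections. The resolution is the complex underlying the one in \cite{FMP}. Over commutative rings, it and its operators go back to Avramov and Buchweitz \cite{AB:CD2}; see also \cite[Section 11]{BIK} and \cite{Pol}. The final truncation argument is the one used in \cite{AB:CD2,FMP}. The contribution here is to apply the twist to the whole braided theory and to isolate the little that then remains to be proved.

The main applications in \cite{FMP} also become easier. Twisting makes the full ring of operators commutative, so supports can be taken over it and computed by linear algebra over its residue fields. This follows the matrix factorization viewpoint of Burke and Walker \cite{BW}, and it replaces the derived tensor product argument of \cite{FMP,Pol}. We obtain symmetry of complexity and the Generalized Auslander--Reiten Conjecture for color modules with arbitrary parameters. In \cite{FMP} both are stated for roots of unity, and the second is left open otherwise \cite[Remark 8.4]{FMP}. The choice of ring matters: Example \ref{ex} shows that the intersection formula \cite[Theorem 7.12]{FMP} can fail over the subring used there. All references to \cite{FMP} are to its arXiv version.

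Section \ref{s:background} fixes notation and Section \ref{s:twist} describes the twist. The main theorem is proved in Sections \ref{s:HH} and \ref{s:fg}. Supports are treated in Section \ref{s:support} and the applications in Section \ref{s:apps}.

\section{Background and conventions}\label{s:background}

\subsection*{Color DG algebras and modules}
Let $\kk$ be a field and let $Q=\kk_{\mathfrak q}[x_1,\ldots,x_n]$, with relations $x_ix_j=q_{i,j}x_jx_i$, where $q_{i,j}q_{j,i}=1=q_{i,i}$. The variables have positive internal degrees. Their normalizing automorphisms generate an abelian group $G$, the \emph{group of colors}. The ring $Q$ is $G$-graded, and there is a bicharacter $\kappa\colon G\times G\to\kk^*$ with $\kappa(g,g)=1$ such that $ab=\kappa(a,b)ba$ for $G$-homogeneous $a,b$. Here and below, a bicharacter evaluated on elements is evaluated on their colors. An element of a given internal degree is normal exactly when it is $G$-homogeneous; see \cite[Example 3.2 and Lemma 3.5]{FM}.

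\begin{chunk}\label{c:color}
Let $\mathcal C_\kappa$ be the category of complexes of vector spaces having an internal grading and a $G$-grading, both preserved by the differential. \emph{Homogeneous} refers to all three gradings, and $|u|$ is the homological degree of $u$. This category is symmetric monoidal under $\otimes_\kk$, with symmetry
\[
\tau_\kappa(u\otimes v)=(-1)^{|u||v|}\kappa(u,v)\,v\otimes u .
\]
Color commutative DG algebras and color DG modules are commutative algebras and modules in $\mathcal C_\kappa$; odd elements of algebras are required to square to zero. Left and right modules are identified through $\tau_\kappa$, and $\Hom_A(M,N)$ is spanned by the homogeneous right $A$-linear maps. For a $Q$-algebra $A$, the product of $A^\e=A\otimes_QA$ and its action on $\Hom_Q(M,N)$ are also dictated by $\tau_\kappa$:
\begin{align*}
(a\otimes b)(a'\otimes b')&=(-1)^{|b||a'|}\kappa(b,a')\,aa'\otimes bb',\\
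((a\otimes b)\varphi)(m)&=(-1)^{|b||\varphi|}\kappa(b,\varphi)\,a\varphi(bm).
\end{align*}
A DG module is \emph{finite} if it is finitely generated as a graded module.
\end{chunk}

\subsection*{Homological algebra}
Fix homogeneous elements $\f=f_1,\ldots,f_c$ of $Q$ of positive degree, and put $R=Q/(\f)$. Let
\[
E=Q\langle e_1,\ldots,e_c\mid \del e_i=f_i\rangle
\]
be the skew Koszul complex, where $e_i$ has the color and internal degree of $f_i$.

\begin{chunk}\label{c:semifree}
A DG $A$-module $L$ is \emph{semiprojective} if $\Hom_A(L,-)$ preserves surjections and quasi-isomorphisms. One has $\Ext_A(M,N)=\hh(\Hom_A(L,N))$ for any quasi-isomorphism $L\to M$ with $L$ semiprojective. We need the following standard facts only for $\kappa=1$; see \cite[Chapter 6]{FHT}. Semifree modules are semiprojective, a quasi-isomorphism of semiprojective modules is a homotopy equivalence, and restriction along a quasi-isomorphism of DG algebras preserves Ext. Semifree resolutions are built by killing homogeneous cycles. As $Q$ is noetherian, a finite DG $E$-module has one that is bounded below and of finite rank over $Q$ in each degree.
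\end{chunk}

\begin{chunk}
The \emph{braided Hochschild cohomology} of $E$ is $\HH(E|Q)=\Ext_{E^\e}(E,E)$, with the composition product. When $\f$ is regular, $E$ resolves $R$, and this algebra is by definition the \emph{derived braided Hochschild cohomology} $\dHH(R|Q)$.

For a color commutative algebra $A$, write $A[\bchi]=A[\chi_1,\ldots,\chi_c]$ for the color commutative algebra that is free over $A$ on the ordered monomials in the $\chi_i$. The variable $\chi_i$ has cohomological degree $2$, and its color and internal degree are inverse to those of $f_i$. Set $S=Q[\bchi]$. It is a skew polynomial ring, hence noetherian.
\end{chunk}

\section{Reduction to the commutative case}\label{s:twist}

The following lemma is a special case of Scheunert's construction \cite{Sch}.

\begin{lemma}\label{l:beta}
There is a bicharacter $\beta$ on $G$ such that $\beta(g,h)\kappa(g,h)=\beta(h,g)$ for all $g,h\in G$.
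\end{lemma}

\begin{proof}
Write $G$ as a direct product of cyclic groups with generators $g_1,\ldots,g_r$. Set $\beta(g_i,g_j)=\kappa(g_i,g_j)^{-1}$ for $i<j$, and $\beta(g_i,g_j)=1$ for $i\ge j$. If $g_i^m=1$ or $g_j^m=1$, then $\kappa(g_i,g_j)^m=1$, so these values extend to a bicharacter. The identity holds on pairs of generators because $\kappa$ is alternating, and both of its sides are bicharacters.
\end{proof}

\begin{construction}
Fix such a $\beta$. For a color commutative DG algebra $A$ and a color DG $A$-module $M$, the \emph{twists} $A^\circ$ and $M^\circ$ are the same graded complexes, with products
\[
a*b=\beta(a,b)\,ab\qquad\text{and}\qquad a*m=\beta(a,m)\,am .
\]
By Lemma \ref{l:beta}, $a*b=(-1)^{|a||b|}\,b*a$. Twisting is undone by using $\beta^{-1}$.
\end{construction}

\begin{proposition}\label{p:twist}
Twisting has the following properties.
\begin{enumerate}
\item It identifies color DG $A$-modules with DG $A^\circ$-modules in $\mathcal C_1$. It preserves homogeneous submodules, generating sets and bases, and it commutes with homology.
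\item It commutes with the constructions in \ref{c:color}, with composition and with evaluation of maps, by means of the isomorphisms
\begin{align*}
M^\circ\otimes_{A^\circ}N^\circ&\to(M\otimes_AN)^\circ,& m\otimes n&\mapsto\beta(m,n)\,m\otimes n,\\
\Hom_A(M,N)^\circ&\to\Hom_{A^\circ}(M^\circ,N^\circ),& \varphi&\mapsto\varphi^\circ,
\end{align*}
where $\varphi^\circ(m)=\beta(\varphi,m)\varphi(m)$.
\item The ring $Q^\circ$ is a commutative polynomial ring on $x_1,\ldots,x_n$, and $E^\circ$ is the usual Koszul complex on $\f$ over it. Likewise $A[\bchi]^\circ$ is the usual polynomial ring over $A^\circ$. One has $R^\circ=Q^\circ/(\f)$, and $\f$ is regular in $Q$ if and only if it is regular in $Q^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the natural isomorphism $J(u\otimes v)=\beta(u,v)\,u\otimes v$. It is the identity when one factor is $\kk$. Both ways of applying it twice to $u\otimes v\otimes w$ give the scalar $\beta(u,v)\beta(u,w)\beta(v,w)$, and Lemma \ref{l:beta} says that $\tau_\kappa J=J\tau_1$. So the identity functor, equipped with $J$, is an isomorphism of symmetric monoidal categories $\mathcal C_\kappa\to\mathcal C_1$. It sends algebras and modules to their twists. It preserves $\otimes_A$, which is the cokernel of the difference of two actions, and therefore also its right adjoint $\Hom_A$. It preserves every map built from products, evaluation and the symmetry. For instance, for composition one has
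\[
\varphi^\circ\psi^\circ(m)=\beta(\varphi,\psi)\beta(\varphi,m)\beta(\psi,m)\,\varphi\psi(m)=(\varphi*\psi)^\circ(m).
\]
This proves (2) and the first assertion of (1).

The rest of (1) holds because the differential is unchanged and a $*$-product of homogeneous elements is a nonzero multiple of their original product. For the same reason, the ordered $*$-monomials in the variables are bases of the algebras in (3). These variables now commute up to the usual signs, while $e_i*e_i=0$ and $\del e_i=f_i$. Finally, the ideals $(f_1,\ldots,f_i)$ are unchanged, and multiplication by $f_{i+1}$ changes by a nonzero scalar on each color. This proves (3).
\end{proof}

\begin{chunk}\label{c:reduce}
By the proposition, twisting takes semifree resolutions to semifree resolutions. It gives identifications
\[
\Ext_A(M,N)^\circ=\Ext_{A^\circ}(M^\circ,N^\circ)\qquad\text{and}\qquad\HH(E|Q)^\circ=\HH(E^\circ|Q^\circ)
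\]
that respect composition products and the action of $\hh(E^\e)$. Homogeneous isomorphisms and homogeneous generating sets can be twisted back. In the proofs below we may therefore \emph{assume that $\kappa=1$}, provided that we retain the $G$-grading.
\end{chunk}

\section{Derived braided Hochschild cohomology}\label{s:HH}

\begin{construction}\label{con:P}
Assume $\kappa=1$. Put $B=E^\e$ and let $\mu\colon B\to E$ be multiplication. Identify $E$ with $E\otimes1\subseteq B$ and set $z_i=e_i\otimes1-1\otimes e_i$. The $z_i$ are cycles killed by $\mu$. Together with the $e_i$ they form a $Q$-basis of $B_1$, so $B$ is the tensor product over $\kk$ of $E$ and the exterior algebra on $z_1,\ldots,z_c$.

Let $P$ be the free graded $B$-module on the monomials $y^h=y_1^{h_1}\cdots y_c^{h_c}$ for $h\in\mathbb N^c$, where $y_i$ has homological degree $2$ and the color and internal degree of $f_i$. Let $\chi_i\colon P\to P$ be the $B$-linear \emph{shift} that sends $y^h$ to $y^h/y_i$ if $h_i>0$, and to $0$ otherwise. Define
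\[
\del(by^h)=\del(b)\,y^h+\sum_{i=1}^c z_ib\,\chi_i(y^h).
\]
The shifts commute, and the $z_i$ are anticommuting cycles of square zero. Hence $\del^2=0$ and each $\chi_i$ is a chain map. The filtration by $h_1+\cdots+h_c$ shows that $P$ is a semifree DG $B$-module. Let $\varepsilon\colon P\to E$ be the morphism that is $\mu$ on $By^0$ and kills the other monomials.
\end{construction}

\begin{lemma}\label{l:P}
In the setting of Construction \ref{con:P} the following hold.
\begin{enumerate}
\item The map $\varepsilon$ is a quasi-isomorphism.
\item Let $X$ be a DG $B$-module with $X_j=0$ for $j\gg0$. Give $X[\bchi]=X\otimes_\kk\kk[\bchi]$ the differential $\del^X-\sum_i\chi_iz_i$. There is an isomorphism of complexes
\[
X[\bchi]\cong\Hom_B(P,X)
\]
that takes $x\chi^h$ to the map sending $y^h$ to $x$ and the other monomials to $0$. It is $S$-linear, where $S$ acts on the right-hand side by composition.
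\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a complex, $P=E\otimes_\kk U_1\otimes_\kk\cdots\otimes_\kk U_c$, where $U_i$ is
\[
\cdots\xrightarrow{0}\kk y_i^2\xrightarrow{\cong}\kk z_iy_i\xrightarrow{0}\kk y_i\xrightarrow{\cong}\kk z_i\xrightarrow{0}\kk .
\]
The projections $U_i\to\kk$ are homotopy equivalences, and they induce $\varepsilon$.

(2) A homogeneous map $\varphi\colon P\to X$ is freely determined by its values on the $y^h$, and almost all of these vanish for degree reasons. So the stated map is bijective. It is $Q$-linear, and by the definition of the shift it turns multiplication by $\chi_i$ into $\varphi\mapsto\varphi\chi_i$. Finally,
\[
(\del\varphi)(y^h)=\del^X(\varphi(y^h))-(-1)^{|\varphi|}\varphi(\del y^h)=\del^X(\varphi(y^h))-\sum_iz_i\,(\varphi\chi_i)(y^h).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:HH}
For every $\mathfrak q$ and $\f$, the graded color $\hh(E^\e)$-algebras $\HH(E|Q)$ and $\hh(E)[\bchi]$ are isomorphic. In particular, if $\f$ is regular, then
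\[
\dHH(R|Q)\cong R[\chi_1,\ldots,\chi_c]
\]
as graded color $R$-algebras.
\end{theorem}

\begin{proof}
By \ref{c:reduce} we may assume $\kappa=1$. Since the shifts are commuting $B$-linear chain maps, they define, together with multiplication by $E$, a morphism of DG algebras $\rho$:
\[
E[\bchi]\xrightarrow{\ \rho\ }\Hom_B(P,P)\xrightarrow{\ \varepsilon_*\ }\Hom_B(P,E).
\]
The composite is the isomorphism of Lemma \ref{l:P}(2) for $X=E$, on which the $z_i$ act as zero. The map $\varepsilon_*$ is a quasi-isomorphism by Lemma \ref{l:P}(1), as $P$ is semifree. Thus $\hh(\rho)$ is an isomorphism of algebras, and it preserves all gradings. For a cycle $b\in B$, the multiplications by $b$ and by $\mu(b)$ on $P$ have the same image under $\varepsilon_*$. Hence $\hh(\rho)$ is a map of $\hh(B)$-algebras.
\end{proof}

\begin{remark}
The rule $y^hy^{h'}=\prod_i\binom{h_i+h_i'}{h_i}y^{h+h'}$ makes $P$ the divided power extension of $B$ on $y_1,\ldots,y_c$. By Pascal's identity, $\chi_i$ is then a derivation with $\chi_i(y_j)=\delta_{i,j}$. So, up to nonzero scalars coming from the twist, the $\chi_i$ are the classes of the derivations in \cite[Theorem 3.3]{FMP}. This product is not used in any of our proofs.
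\end{remark}

\section{Cohomology operators on Ext modules}\label{s:fg}

From now on $\f$ is regular, so that $R$ is a skew complete intersection, and $M$ and $N$ are finite color DG $R$-modules. We first recall the action defined in \cite[6.3]{FMP}.

\begin{chunk}\label{c:action}
A \emph{Koszul resolution} of $M$ is a surjective quasi-isomorphism $F\to M$ of color DG $E$-modules with $F$ semifree over $Q$. For a semifree resolution $P\to E$ over $E^\e$, adjunction gives
\[
\Hom_E(P\otimes_EF,-)\cong\Hom_{E^\e}(P,\Hom_Q(F,-)).
\]
Hence $P\otimes_EF$ is semiprojective over $E$. Since $E^\e$ is semifree as a right $E$-module, $P\to E$ is a homotopy equivalence of right $E$-modules, so $P\otimes_EF$ resolves $M$. As $E\to R$ is a quasi-isomorphism, we obtain
\[
\Ext_R(M,N)\cong\Ext_E(M,N)\cong\Ext_{E^\e}(E,\Hom_Q(F,N)).
\]
The algebra $\dHH(R|Q)$ acts on the last term by composition, and $S$ acts through $S\to R[\bchi]$. The action does not depend on $F$. Indeed, a semifree resolution of $M$ over $E$ maps to every Koszul resolution by an $E$-linear map that is a homotopy equivalence over $Q$.

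By Proposition \ref{p:twist}, twisting carries each of these steps to the same step for $\kappa=1$, where \ref{c:semifree} applies. In particular, the reduction in \ref{c:reduce} respects the action.
\end{chunk}

\begin{lemma}\label{l:finite}
If $\kappa=1$, then $M$ has a Koszul resolution that is free of finite rank over $Q$.
\end{lemma}

\begin{proof}
Take a semifree resolution $L\to M$ over $E$ that is bounded below and of finite rank in each degree. Choose $s$ with $M_j=0$ for $j>s$, and let $m=s+n+1$. The complex $L_{\ge s}$ is a free resolution of $\coker\del_{s+1}$, so $\coker\del_{m+1}$ is free over $Q$ by Hilbert's syzygy theorem. The DG $E$-submodule $L_{>m}\oplus\del(L_{m+1})$ is acyclic and maps to zero in $M$. The quotient of $L$ by it is the required resolution.
\end{proof}

\begin{theorem}\label{t:fg}
Let $R$ be a skew complete intersection, and let $M$ and $N$ be finite color DG $R$-modules. Then $\Ext_R(M,N)$ is a noetherian module over $S$, and hence over $\dHH(R|Q)$.
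\end{theorem}

\begin{proof}
Since $S$ is noetherian, it suffices to prove finite generation, and for this we may assume $\kappa=1$. Take $F$ as in Lemma \ref{l:finite}. Then $X=\Hom_Q(F,N)$ is finitely generated over $Q$. By \ref{c:action} and Lemma \ref{l:P},
\begin{equation}\label{eq:model}
\Ext_R(M,N)\cong\hh\Bigl(X[\bchi],\ \del^X-\sum_i\chi_iz_i\Bigr)
\end{equation}
as $S$-modules. The right-hand side is a subquotient of the finitely generated $S$-module $X[\bchi]$.
\end{proof}

This completes the proof of the main theorem.

\section{Support varieties}\label{s:support}

No assumption is made on the order of $G$.

\begin{definition}
Let $\cV(M,N)\subseteq\Spec R^\circ[\bchi]$ be the support of the finitely generated module $\Ext_R(M,N)^\circ$ over the commutative ring $R^\circ[\bchi]$.
\end{definition}

\begin{construction}
Assume $\kappa=1$. Regard $\p\in\Spec R[\bchi]$ as a prime of $S$ containing $\f$, and let $K$ be the residue field of $S_\p$. For $F$ as in Lemma \ref{l:finite}, equip $F(\p)=K\otimes_QF$ with the odd endomorphism $d=\del-\sum_i\chi_ie_i$. Since $d^2=-\sum_i\chi_if_i=0$ in $K$, this is a $\mathbb Z/2$-graded complex of vector spaces.
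\end{construction}

\begin{theorem}\label{t:support}
For finite color DG $R$-modules $M$ and $N$,
\[
\cV(M,N)=\cV(M,M)\cap\cV(N,N).
\]
Consequently $\cV(M,N)=\cV(N,M)$, and for any further pair $M',N'$ one has
\[
\cV(M,N)\cap\cV(M',N')=\cV(M,N')\cap\cV(M',N).
\]
\end{theorem}

\begin{proof}
Assume $\kappa=1$, and choose resolutions $F\to M$ and $F'\to N$ as in Lemma \ref{l:finite}. It suffices to prove
\begin{equation}\label{eq:fiber}
\p\in\cV(M,N)\iff\hh(F(\p))\ne0\ \text{ and }\ \hh(F'(\p))\ne0 .
\end{equation}
The map $\Hom_Q(F,F')\to\Hom_Q(F,N)$ is a quasi-isomorphism of DG $B$-modules, so \eqref{eq:model} also holds with $X=\Hom_Q(F,F')$. Now $C=X[\bchi]$ is free of finite rank over $S$. We grade it by parity.

Let $Y$ be a finitely generated $\mathbb Z/2$-graded complex over $S_\p$, and let $a\in\p S_\p$ be a nonzerodivisor on $Y$. The homology sequence of $0\to Y\xrightarrow{a}Y\to Y/aY\to0$ shows that $Y/aY$ is acyclic exactly when $a$ is bijective on $\hh(Y)$. By Nakayama's lemma, this happens exactly when $Y$ is acyclic. The maximal ideal of the regular local ring $S_\p$ is generated by a regular sequence. Dividing by its members one at a time, we find that $\hh(C)_\p=0$ if and only if $K\otimes_SC$ is acyclic.

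On $X$ one has $z_i\varphi=e_i\varphi-(-1)^{|\varphi|}\varphi e_i$. So $K\otimes_SC$ is the complex $\Hom_K(F(\p),F'(\p))$, with differential $\varphi\mapsto d\varphi-(-1)^{|\varphi|}\varphi d$. As $K$ is a field, its homology is $\Hom_K(\hh(F(\p)),\hh(F'(\p)))$. This proves \eqref{eq:fiber}.
\end{proof}

\begin{remark}
Suppose $G$ is finite. In \cite{FMP} one chooses $t>0$ such that the $x_i^t$ and $\chi_j^t$ generate a commutative subalgebra $A\subseteq S$. The support of $\Ext_R(M,N)$ in $\Proj A$ is denoted by $\V_R(M,N)$.

Let $I(M,N)\subseteq S$ be the annihilator of $\Ext_R(M,N)$. Twisting changes neither this ideal nor products of homogeneous ideals. By Theorem \ref{t:support}, each of
\[
I(M,N),\qquad I(N,M),\qquad I(M,M)+I(N,N)
\]
contains a power of the others. Intersecting the first two with $A$ recovers the equality $\V_R(M,N)=\V_R(N,M)$ of \cite[Corollary 7.13]{FMP}. Taking components of trivial color commutes with sums of homogeneous ideals. So all of Theorem \ref{t:support} holds for supports over the central subalgebra of elements of $S$ of trivial color. Over $A$, however, the intersection formula can fail.
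\end{remark}

\begin{example}\label{ex}
Let $Q=\mathbb C_{\mathfrak q}[x_1,x_2,x_3]$ with $q_{1,2}=1$ and $q_{1,3}=q_{2,3}=-1$, and let $\f=x_1^2,x_2^2$. The algebra $A$ is commutative only for even $t$. It then has trivial color, so twisting does not affect its action. In Lemma \ref{l:beta} take the colors of $x_1$ and $x_3$ as generators, so that products of $x_1$ and $x_2$ are unchanged.

As $x_1$ and $x_2$ have the same color, $M_a=R/(x_1+ax_2)$ is a color module for each $a\in\mathbb C$. Its twist is resolved by the Koszul complex
\[
F=Q^\circ\langle u,v\mid\del u=x_1+ax_2,\ \del v=x_2^2\rangle,
\]
on which $e_1$ acts as $(x_1-ax_2)u+a^2v$ and $e_2$ acts as $v$. Every prime $\p$ of $R^\circ[\bchi]$ contains $x_1$ and $x_2$, so $d$ is multiplication by $-(a^2\chi_1+\chi_2)v$. By \eqref{eq:fiber}, $\cV(M_a,M_a)$ is defined by $a^2\chi_1+\chi_2=0$.

Put $M=M_1$ and $N=M_{\sqrt{-1}}$. Then $\cV(M,N)$ is defined by $\chi_1=\chi_2=0$, so $\V_R(M,N)=\emptyset$. But $t$ is even, so the two primes $(x_1,x_2,x_3,\chi_1\pm\chi_2)$ contract to the same point of $\Proj A$. Therefore
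\[
\V_R(M,M)\cap\V_R(N,N)\ne\emptyset=\V_R(M,N)\cap\V_R(N,M).
\]
\end{example}

\section{Symmetry in complexity and vanishing of Ext modules}\label{s:apps}

\begin{chunk}
Put $b_i=\dim_\kk(\Ext^i_R(M,N)\otimes_R\kk)$. The \emph{complexity} $\cx_R(M,N)$ is the least integer $d\ge0$ with $b_i=O(i^{d-1})$. By the graded Nakayama lemma, it is zero exactly when $\Ext^{\gg0}_R(M,N)=0$.
\end{chunk}

\begin{theorem}\label{t:cx}
Let $R$ be any skew complete intersection, and let $M$ and $N$ be finite color DG $R$-modules. The series $\sum_ib_it^i$ is rational, and
\[
\cx_R(M,N)=\cx_R(N,M)\le\cx_R(M,M)\le c .
\]
In particular, $\Ext_R^{\gg0}(M,N)=0$ if and only if $\Ext_R^{\gg0}(N,M)=0$.
\end{theorem}

\begin{proof}
Twisting does not change the $b_i$, so assume $\kappa=1$. Let $\m=(x_1,\ldots,x_n)$. By Theorem \ref{t:fg}, $\Ext_R(M,N)/\m\Ext_R(M,N)$ is a finitely generated graded $\kk[\bchi]$-module, with Hilbert function $b_i$. By Nakayama's lemma its support is $\cV(M,N)\cap\Spec\kk[\bchi]$. Apply the Hilbert--Serre theorem \cite[Section 4.1]{BH} to its even and odd parts. It shows that the series is rational and that $\cx_R(M,N)$ is the dimension of this support, or zero if the support is empty. Now use $\cV(M,N)=\cV(N,M)\subseteq\cV(M,M)$, from Theorem \ref{t:support}.
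\end{proof}

\begin{corollary}[Generalized Auslander--Reiten Conjecture for color modules]
Let $M$ be a finitely generated color module over any skew complete intersection $R$. If $\Ext_R^{\gg0}(M,M)=0$, then $\pd_RM$ is finite. If in addition $\Ext^i_R(M,R)=0$ for $i>r$, then $\pd_RM\le r$.
\end{corollary}

\begin{proof}
We may assume $M\ne0$. Theorem \ref{t:cx} gives $\cx_R(M,\kk)\le\cx_R(M,M)=0$, so the minimal free resolution of $M$ has finite length $p$. The entries of its last differential have positive degree, so the dual of that differential is not surjective. Thus $\Ext_R^p(M,R)\ne0$, and $p\le r$.
\end{proof}

\end{document}
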